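# Symmetric majority rules that are monotone and have the fewest ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubboloni and Gori found an arithmetic condition under which a committee can produce a strict ranking that has prescribed symmetries and obeys the minimal majority principle. We remove the condition and strengthen the conclusion. For every group of symmetries we construct a symmetric ranking rule that extends Schulze's beatpath order, is positively responsive, and ties two alternatives only when every symmetric rule must tie them. For subcommittees and subclasses the rule runs in polynomial time, and we determine the size of its largest tie. The Bubboloni–Gori condition says exactly that this size is 1. We also classify the electorates for which the Kemeny and ranked pairs rules have a fully symmetric resolute refinement. Apart from two alternatives, there are just two cases.

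## 1. Introduction

### 1.1 Definitions

There are $h\ge2$ voters and a set $N=\{1,\dots,n\}$ of $n\ge2$ alternatives. A *ballot* is an asymmetric relation on $N$, so indifference and incomplete ballots are allowed. A *profile* is a list $p=(p_1,\dots,p_h)$ of ballots. It is *linear* if all its ballots are linear orders. A *rule* $F$ assigns a weak order $F(p)$ to each profile in its domain. It is *resolute* if $F(p)$ never has ties.

**Symmetry.** For a relation $R$ on $N$ and $\psi\in S_n$, put
$$(\psi,+)R=\psi R=\{(\psi x,\psi y):(x,y)\in R\},\qquad (\psi,-)R=\{(\psi y,\psi x):(x,y)\in R\}.$$
An element $g=(\varphi,\psi,\varepsilon)$ of $G=S_h\times S_n\times\{\pm1\}$ acts on relations by $gR=(\psi,\varepsilon)R$, and on profiles by $(gp)_{\varphi(i)}=(\psi,\varepsilon)p_i$. Let $U\le G$. A rule on a $U$-invariant domain is *$U$-symmetric at $p$* if $F(gp)=gF(p)$ for all $g\in U$. It is *$U$-symmetric* if this holds at every $p$.

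The main examples come from a partition of the voters into *subcommittees* and of the alternatives into *subclasses*. Let $V\le S_h$ and $W\le S_n$ consist of the permutations that map each part to itself. The *partition groups* are
$$U^+=V\times W\times\{+1\},\qquad U^\pm=V\times W\times\{\pm1\}.$$
The first expresses anonymity within subcommittees and neutrality within subclasses. The second adds reversal symmetry. Throughout,
$$d=\text{the gcd of the subcommittee sizes},\qquad c=\text{the largest subclass size}.$$

**Majorities.** The *margin* $m(x,y)$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. If it is positive, the arc $x\to y$ is a *majority*. An order *respects* this majority if it puts $x$ strictly above $y$, and *overrules* it otherwise.

On linear profiles, the *minimal majority principle* [1, 2] is the following requirement. For each integer $\nu\in(h/2,h]$, if the majorities supported by at least $\nu$ voters contain no cycle, then all of them are respected.

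The *strength* of a path $x_0,\dots,x_k$ of distinct alternatives is $\min_j m(x_{j-1},x_j)$. For $x\neq y$, let $P(x,y)$ be the largest strength of a path from $x$ to $y$. Schulze's *beatpath order* [14] puts $x$ above $y$ when $P(x,y)>P(y,x)$. It is only a partial order. A rule is *beatpath consistent* if it ranks $x\succ y$ whenever $P(x,y)>P(y,x)$.

Beatpath consistency implies the minimal majority principle. Indeed, if such a rule overrules $x\to y$, then $P(y,x)\ge P(x,y)\ge m(x,y)$. So $x\to y$ is a weakest arc of some cycle of majorities. In other words, all Split Cycle defeats [9] are respected.

The converse fails. Let nine voters rank three alternatives in a Condorcet cycle with $6:3$ majorities, and let a fourth alternative be first on five ballots and last on four. The minimal majority principle then imposes nothing, while beatpath consistency puts the fourth alternative, the Condorcet winner, first.

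**Monotonicity.** A profile $p'\ne p$ *raises $x$* from $p$ if, for every voter $i$:

- $p_i$ and $p_i'$ agree on $N\setminus\{x\}$;
- for all $z$, $(x,z)\in p_i$ implies $(x,z)\in p'_i$, and $(z,x)\in p'_i$ implies $(z,x)\in p_i$.

A rule is *positively responsive* if, whenever $p'$ raises $x$ from $p$ and $y\ne x$,
$$x\succeq y\text{ in }F(p)\quad\Longrightarrow\quad x\succ y\text{ in }F(p').$$
For resolute rules this is monotonicity of the whole ranking: an alternative that gains support stays above everything it was above.

### 1.2 Previous results

Building on Moulin [12] and on [2], Bubboloni and Gori proved the following.

**Theorem A** ([1]). *On linear profiles, a resolute $U^+$-symmetric minimal majority rule exists if and only if $\gcd(d,c!)=1$. A $U^\pm$-symmetric one exists if and only if $\gcd(d,\operatorname{lcm}(2,c!))=1$.*

For a general group $U$, they showed that such a rule exists whenever any resolute $U$-symmetric rule does. They call these groups *regular*. Their construction makes a choice on each orbit of profiles and does not guarantee monotonicity. The best related results are as follows.

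- Bubboloni and Gori [3, 4] developed a general theory of symmetric resolute refinements, including reversal symmetric refinements of Borda and Copeland. It treats linear extensions of symmetric acyclic relations, so we claim no novelty for beatpath consistency alone when $U$ is regular.
- Doğan and Giritligil [7] found the largest domain on which anonymity, neutrality and resoluteness are compatible. They also studied the monotonicity of symmetric tie-breaking.
- Ozkes and Sanver [13] analysed the unavoidable sizes of tied sets of winners.
- Xia [17] gave a polynomial-time tie-breaking method for linear profiles that is anonymous and neutral wherever possible. He treats other ballots in [18].
- Feys [8] characterized stabilizer orbits as the canonical unavoidable ties under relabelling.
- Schulze [14] showed that his partial order is symmetric and monotone. His completion to a linear order [15, §5] uses auxiliary tie-breaking rankings of voters and candidates, so it is not a deterministic symmetric rule.
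- Camps, Mora and Saumell [5] gave a symmetric rating based on beatpaths. It can tie pairs that the beatpath order separates, and it has only weak forms of monotonicity.

### 1.3 New results

**Theorem 1.** *For all $h,n\ge2$ and every $U\le G$, there is a rule $F_U$, defined on all profiles, with the following properties.*

1. *It is $U$-symmetric.*
2. *It is beatpath consistent.*
3. *It is positively responsive.*
4. *If $F_U(p)$ ties $x$ and $y$, then so does $F(p)$ for every $U$-symmetric rule $F$ whose domain contains $p$.*

*For partition groups and linear profiles, $F_U(p)$ is computable in time polynomial in $h$ and $n$.*

By property 4, $F_U$ is resolute on linear profiles whenever $U$ is regular. For partition groups we can say much more. Let $\kappa(U^+)$ be the largest divisor of $d$ that is at most $c$, and put
$$\kappa(U^\pm)=\begin{cases}\kappa(U^+)&\text{if $d$ is odd},\\ n&\text{if $d$ is even}.\end{cases}$$

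**Theorem 2.** *Let $U$ be a partition group and $k\ge1$. On linear profiles, the following are equivalent.*

1. *$\kappa(U)\le k$.*
2. *Some $U$-symmetric rule has no indifference class of size greater than $k$.*
3. *Some such rule is also beatpath consistent, positively responsive and computable in polynomial time.*

*Suppose moreover that $U=U^+$ or that $d$ is odd. Then a partition of $N$ is the set of indifference classes of $F_U(p)$ for some linear $p$ if and only if each block lies in a subclass and has size dividing $d$.*

The condition $\kappa(U)=1$ is exactly the condition of Theorem A. So the case $k=1$ gives Theorem A with a stronger majority principle, monotonicity and an efficient algorithm, under the same hypothesis. If a strict ranking is required when that hypothesis fails, we have the following.

**Corollary 3.** *For any partitions, there is a polynomial-time resolute rule on linear profiles that is beatpath consistent, positively responsive and anonymous within subcommittees. For both $U=U^+$ and $U=U^\pm$, it is $U$-symmetric at every profile at which some resolute rule is.*

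Our last theorem shows that other natural strengthenings of Theorem A are false. For odd $h$, we use these standard notions.

- The *cost* of a linear order is the total margin of the majorities it overrules. A *Kemeny order* [10] is one of least cost.
- A *ranked pairs order* [16] is obtained by scanning the majorities by decreasing margin, with equal margins in any order, and keeping each one unless it closes a cycle with those already kept.
- A resolute rule is *update monotone* (cf. [6]) if its outcome is unchanged when a voter swaps two adjacent alternatives so as to agree with that outcome.

**Theorem 4.** *Consider linear profiles and let $\gcd(h,n!)=1$, so that resolute $G$-symmetric rules exist. The following are equivalent.*

1. *Some resolute $G$-symmetric rule always selects a Kemeny order.*
2. *Some resolute $G$-symmetric rule always selects a ranked pairs order.*
3. *$n=2$, or $(h,n)\in\{(5,4),(7,4)\}$.*

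*Outside these cases, no resolute $G$-symmetric minimal majority rule is update monotone.*

To my knowledge, the combination of properties 1–3 of Theorem 1 is new even for resolute rules with $U=G$. So are Theorem 2 for $k>1$ in this generality and the classification in Theorem 4.

## 2. A responsive score for the beatpath order

Monotonicity links profiles in different orbits, so arbitrary choices on orbits need not preserve it. However, if the differences of a score respond strictly to every raise, then any way of breaking its ties is monotone. This is familiar for the Borda count. We construct such a score that is also beatpath consistent.

The obvious candidate, wins minus losses in the beatpath order, fails. Take five alternatives with
$$m(x,z)=m(z,w)=m(y,v)=4,\qquad m(w,x)=m(v,x)=m(x,y)=2,$$
and all other pairs tied. McGarvey's construction [11] realizes these margins. Here $x$ scores $2$ and $y$ scores $1$. If $x$ is raised so that $m(w,x)$ becomes $0$, then $x$ still scores $2$, but $y$ scores $3$.

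Instead, for $x\ne y$ put $D(x,y)=n^{\,h-P(x,y)}$, a positive integer, and define
$$s_x=\sum_{z\ne x}\bigl(D(z,x)-D(x,z)\bigr),\qquad t_x=\sum_{z\neq x}m(x,z),\qquad r_x=(s_x,t_x).$$
Integer vectors are always compared lexicographically. This order is preserved by translation and reversed by negation.

Call a score $v_x(p)$ *$U$-equivariant* if $v_{\psi x}(gp)=\varepsilon\, v_x(p)$ for all $g=(\varphi,\psi,\varepsilon)\in U$. Ranking by decreasing values of such a score gives a $U$-symmetric rule.

**Proposition 5.**

(a) *The score $r$ is $G$-equivariant.*

(b) *If $P(x,y)>P(y,x)$, then $s_x>s_y$.*

(c) *If $p'$ raises $x$ from $p$, then $r_x(p')-r_y(p')>r_x(p)-r_y(p)$ for every $y\ne x$.*

*Proof.* (a) Permuting voters changes nothing. Permuting alternatives relabels $m$, $P$ and $D$. Reversing all ballots transposes these matrices, which negates $s$ and $t$.

For (b) and (c) we use the identity
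$$s_x-s_y=2\bigl(D(y,x)-D(x,y)\bigr)+\sum_{z\ne x,y}\bigl(D(z,x)-D(z,y)\bigr)+\sum_{z\ne x,y}\bigl(D(y,z)-D(x,z)\bigr).\tag{1}$$

(b) Concatenating two paths and deleting loops gives $P(i,k)\ge\min\{P(i,j),P(j,k)\}$ for distinct $i,j,k$. Hence
$$D(i,k)\le\max\{D(i,j),D(j,k)\}\le D(i,j)+D(j,k).\tag{2}$$
So each of the $2(n-2)$ terms in the two sums of (1) is at least $-D(x,y)$, and
$$s_x-s_y\ge 2\bigl(D(y,x)-(n-1)D(x,y)\bigr).$$
Strengths are integers, so $P(x,y)>P(y,x)$ gives $D(y,x)\ge nD(x,y)$. The right side is therefore positive.

(c) In passing from $p$ to $p'$, each $m(x,z)$ weakly increases and at least one strictly increases. Margins not involving $x$ are unchanged. Thus $t_x$ strictly increases and $t_y$ weakly decreases. It remains to show that $s_x-s_y$ does not decrease.

A path starting at $x$ uses no arc into $x$, and a path ending at $x$ uses no arc out of $x$. As in [14], it follows that
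$$\text{each }D(x,z)\text{ weakly decreases and each }D(z,x)\text{ weakly increases}.\tag{3}$$
So the first term of (1) does not decrease.

For distinct $i,j\ne x$, define $E(i,j)$ like $D(i,j)$, but using only paths that avoid $x$. It has the same value at $p$ and $p'$. A strongest path either avoids $x$ or passes through it. Together with (2), this gives, at both profiles,
$$D(i,j)=\min\bigl\{E(i,j),\ \max\{D(i,x),D(x,j)\}\bigr\}.$$
Consequently, for $z\ne x,y$,
$$D(z,x)-D(z,y)=\max\bigl\{D(z,x)-E(z,y),\ \min\{0,\ D(z,x)-D(x,y)\}\bigr\},$$
$$D(y,z)-D(x,z)=\min\bigl\{E(y,z)-D(x,z),\ \max\{D(y,x)-D(x,z),\ 0\}\bigr\}.$$
By (3), neither right side decreases. So no term of (1) decreases. ∎

**Corollary 6.** *Any rule that ranks $x\succ y$ whenever $r_x>r_y$ is beatpath consistent and positively responsive.*

*Proof.* Beatpath consistency is Proposition 5(b). Suppose $x\succeq y$ at $p$, with $y\neq x$. Then $r_x(p)\ge r_y(p)$. If $p'$ raises $x$, Proposition 5(c) gives $r_x(p')>r_y(p')$, so $x\succ y$ at $p'$. ∎

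## 3. Forced ties and the proof of Theorem 1

Fix $U\le G$. Let $\Gamma(p)$ be the image in $S_n\times\{\pm1\}$ of the stabilizer of $p$ in $U$, and put
$$\Gamma^\varepsilon(p)=\{\psi:(\psi,\varepsilon)\in\Gamma(p)\}.$$
Then $\Gamma^+(p)$ is a group, and $\Gamma^-(p)$ is empty or a coset of it. Let
$$Z(p)=\{x\in N:\psi x=x\text{ for some }\psi\in\Gamma^-(p)\}.$$
Conjugation by $\Gamma^+(p)$ preserves $\Gamma^-(p)$, so $Z(p)$ is a union of $\Gamma^+(p)$-orbits. Write $x\equiv_p y$ if $x$ and $y$ lie in the same $\Gamma^+(p)$-orbit or both lie in $Z(p)$. This is an equivalence relation.

Without reversal, the next lemma is the usual stabilizer obstruction [7, 8, 17]. The set $Z(p)$ accounts for reversal.

**Lemma 7.** *If $F$ is $U$-symmetric at $p$ and $x\equiv_p y$, then $F(p)$ ties $x$ and $y$.*

*Proof.* Let $v_x$ be the number of alternatives strictly below $x$ in $F(p)$ minus the number strictly above. Then $x\succeq y$ if and only if $v_x\ge v_y$. Every $(\psi,\varepsilon)\in\Gamma(p)$ fixes $F(p)$, so $v_{\psi x}=\varepsilon v_x$. Hence $v$ is constant on $\Gamma^+(p)$-orbits and vanishes on $Z(p)$. ∎

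We now separate all other pairs. Choose a representative of each $U$-orbit of profiles, and let $p^*$ denote the representative of the orbit of $p$. Define
$$\Lambda^\varepsilon(p)=\{\psi:\ gp=p^*\text{ for some }g=(\varphi,\psi,\varepsilon)\in U\}.$$
At least one of $\Lambda^+(p)$ and $\Lambda^-(p)$ is nonempty. Recall that alternatives are the integers $1,\dots,n$. With $\max\varnothing=0$, put
$$\lambda_x^\varepsilon(p)=\max\{\psi x:\psi\in\Lambda^\varepsilon(p)\},\qquad u_x(p)=2^{\lambda_x^+(p)}-2^{\lambda_x^-(p)}.$$

**Lemma 8.** *The score $u$ is $U$-equivariant, and $u_x(p)=u_y(p)$ implies $x\equiv_p y$.*

*Proof.* Let $g=(\varphi,\sigma,\eta)\in U$. An element $g'\in U$ sends $gp$ to $p^*$ exactly when $g'g$ sends $p$ to $p^*$. Thus $\Lambda^\varepsilon(gp)\,\sigma=\Lambda^{\varepsilon\eta}(p)$. It follows that $\lambda^\varepsilon_{\sigma x}(gp)=\lambda_x^{\varepsilon\eta}(p)$, and so $u_{\sigma x}(gp)=\eta\, u_x(p)$.

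For the second claim, note that if $\psi\in\Lambda^\varepsilon(p)$ and $\chi\in\Lambda^\eta(p)$, then $\chi^{-1}\psi\in\Gamma^{\varepsilon\eta}(p)$.

Suppose $u_x=u_y\ne0$. A nonzero integer has at most one representation $2^i-2^j$ with $i,j\ge0$: its sign tells which exponent is smaller, and its 2-adic valuation equals that exponent. So $\lambda_x^\varepsilon=\lambda_y^\varepsilon$ for both signs. Choose $\varepsilon$ with $\Lambda^\varepsilon(p)\ne\varnothing$. Then $\psi x=\chi y$ for some $\psi,\chi\in\Lambda^\varepsilon(p)$, and $\chi^{-1}\psi\in\Gamma^+(p)$ sends $x$ to $y$.

Suppose $u_x=u_y=0$. Then $\lambda_x^+=\lambda_x^-$, so both sets $\Lambda^\pm(p)$ are nonempty, and $\psi x=\chi x$ for some $\psi\in\Lambda^+(p)$ and $\chi\in\Lambda^-(p)$. The element $\chi^{-1}\psi\in\Gamma^-(p)$ fixes $x$, so $x\in Z(p)$. Likewise $y\in Z(p)$. ∎

**Proof of Theorem 1.** Let $F_U(p)$ rank the alternatives by decreasing value of
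$$(s_x,\ t_x,\ u_x).$$
This score is $U$-equivariant by Proposition 5(a) and Lemma 8, which gives property 1. Corollary 6 gives properties 2 and 3. By Lemmas 7 and 8,
$$\text{the indifference classes of }F_U(p)\text{ are exactly the classes of }\equiv_p.\tag{4}$$
Property 4 now follows from Lemma 7.

It remains to give the algorithm. The Floyd–Warshall algorithm computes $P$ with $O(n^3)$ comparisons, and each $D(x,y)$ has $O(h\log n)$ bits. So $s$ and $t$ take polynomial time. To compute $u$, we choose the representatives suitably, adapting Xia's idea of normalizing by one ballot [17].

Let $U$ be a partition group and $p$ a linear profile. Call a linear order *standard* if it lists the members of each subclass in increasing numerical order. For each linear order $q$, exactly one $\psi\in W$ makes $\psi q$ standard, and it can be read off from $q$. Call a profile *sorted* if the ballots within each subcommittee appear in lexicographic order.

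Let $A(p)$ be the set of pairs $(\psi,\varepsilon)$, with $\psi\in W$ and $\varepsilon$ a sign allowed by $U$, that make at least one ballot of $p$ standard. There are at most $2h$ such pairs. For each, apply it to all ballots and sort within subcommittees, obtaining a profile $p[\psi,\varepsilon]$.

The resulting profiles are exactly the sorted profiles in the orbit of $p$ that contain a standard ballot. This set depends only on the orbit, so we may take $p^*$ to be its lexicographically first member. Since $p^*$ is sorted and contains a standard ballot,
$$\Lambda^\varepsilon(p)=\{\psi:(\psi,\varepsilon)\in A(p),\ p[\psi,\varepsilon]=p^*\}.$$
These sets, and hence $u$, are computable in polynomial time. ∎

## 4. Subcommittees and subclasses

In this section profiles are linear and $U$ is a partition group. The group $\Gamma^+(p)$ is the same for $U^+$ and $U^\pm$.

**Lemma 9.**

(a) *The order of $\Gamma^+(p)$ divides $d$.*

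(b) *If $d$ is odd and $\Gamma^-(p)\ne\varnothing$, then $\Gamma^-(p)$ contains an involution with at most one fixed point.*

(c) *If $d$ is odd, the classes of $\equiv_p$ are the $\Gamma^+(p)$-orbits.*

*Proof.* (a) The group $\Gamma^+(p)$ acts freely on linear orders and preserves the multiset of ballots of each subcommittee. So its order divides each subcommittee size.

(b) By (a), $\Gamma(p)$ has order $2|\Gamma^+(p)|$ with $|\Gamma^+(p)|$ odd. It therefore contains an element of order 2, which must have the form $(\psi,-)$. This element preserves the multiset of ballots of a subcommittee of odd size, so it fixes some ballot $q$. Thus $\psi$ exchanges the alternatives in positions $j$ and $n+1-j$ of $q$, for every $j$.

(c) We must show that $Z(p)$ contains at most one orbit. Assume it is nonempty and take $\psi$ as in (b). It normalizes $\Gamma^+(p)$, so it permutes the orbits. Let $O\subseteq Z(p)$ be an orbit and $x\in O$. Some element of $\Gamma^-(p)=\Gamma^+(p)\psi$ fixes $x$, so $\psi x\in O$ and $\psi O=O$. By (a), $|O|$ is odd, so $O$ contains a fixed point of the involution $\psi$. There is at most one such point. ∎

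**Proof of Theorem 2.** First suppose that $U=U^+$ or that $d$ is odd. By (4) and Lemma 9, the indifference classes of $F_U(p)$ are the $\Gamma^+(p)$-orbits. Each lies in a subclass and has size dividing $d$.

Conversely, take a partition of $N$ with these two properties. Let $\psi\in W$ have its blocks as cycles. The order $\ell$ of $\psi$ divides $d$. Fix a linear order $q$, and let each subcommittee cast the ballots $q,\psi q,\dots,\psi^{\ell-1}q$ equally often. Then $\psi\in\Gamma^+(p)$. Any $\sigma\in\Gamma^+(p)$ satisfies $\sigma q=\psi^jq$ for some $j$, so $\sigma=\psi^j$. Thus $\Gamma^+(p)=\langle\psi\rangle$, and its orbits are the given blocks. This proves the last assertion of the theorem. In particular, the largest indifference class of $F_U$ has size $\kappa(U)$.

Now let $U=U^\pm$ with $d$ even. Let half of each subcommittee cast $q$ and the other half its reverse. Then $\mathrm{id}\in\Gamma^-(p)$, so $Z(p)=N$. The largest class again has size $\kappa(U)=n$.

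In all cases, (1) implies (3) by taking the rule $F_U$. Clearly (3) implies (2). Finally, (2) implies (1) by property 4 of Theorem 1. ∎

**Proof of Corollary 3.** If $F_{U^\pm}(p)$ has no ties, let $F(p)$ be that order. Otherwise take $F_{U^+}(p)$ and break its ties by the numerical order of the alternatives. This rule is resolute, runs in polynomial time and is anonymous within subcommittees. Corollary 6 applies to it.

For $U\in\{U^+,U^\pm\}$, let $L_U$ be the set of profiles at which $F_U$ has no ties. This set is $U$-invariant. By Lemma 7 and (4), it contains every profile at which some resolute rule is $U$-symmetric. Our rule equals $F_{U^\pm}$ on $L_{U^\pm}$, and it equals $F_{U^+}$ on the $U^+$-invariant set $L_{U^+}\setminus L_{U^\pm}$. Both symmetry claims follow. ∎

## 5. Proof of Theorem 4

Here $U=G$. Since $\gcd(h,n!)=1$, the number $h$ is odd and exceeds $n$. In particular, all margins are odd.

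### 5.1 Existence

For $n=2$, use majority rule. Let $n=4$ and $h\in\{5,7\}$.

The sets of Kemeny orders and of ranked pairs orders transform equivariantly under $G$. It is therefore enough to find, at each profile $p$, an order of each kind that is fixed by $\Gamma(p)$. As in [1], one then chooses such an order $q$ at each representative $p^*$ and sets $F(gp^*)=gq$.

By Lemma 9(a), $|\Gamma^+(p)|$ divides $\gcd(h,24)=1$. If $\Gamma^-(p)$ is empty, there is nothing to prove. Otherwise, by Lemma 9(b), it consists of a single involution $x\mapsto x'$ without fixed points. Then $m(x,y)=m(y',x')$ for all $x\neq y$. Name the alternatives $a,a',b,b'$ so that
$$\alpha=m(a,a')>0,\qquad\beta=m(b,b')>0,\qquad\delta=m(a,b)=m(b',a')>0.$$
Put $\gamma=m(b',a)=m(a',b)$. If $\gamma<0$, the majorities form the linear order $abb'a'$, which is fixed by $\Gamma(p)$ and is of both kinds. So let $\gamma>0$. There are then three cycles:
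$$a\to b\to b'\to a,\qquad a'\to b\to b'\to a',\qquad a\to a'\to b\to b'\to a.$$
Each voter agrees with at most two arcs of a triangle, so
$$\beta+\gamma+\delta\le h\le7.\tag{5}$$
The following orders are fixed by $\Gamma(p)$.

| Order | Majorities overruled | Cost |
|---|---|---|
| $q_1=b'aa'b$ | $b\to b'$ | $\beta$ |
| $q_2=abb'a'$ | $b'\to a,\ a'\to b$ | $2\gamma$ |
| $q_3=a'bb'a$ | $a\to a',\ a\to b,\ b'\to a'$ | $\alpha+2\delta$ |

*Kemeny.* Every order overrules an arc of each of the three cycles, so its cost is at least $\min\{\beta,\,2\gamma,\,\alpha+2\delta,\,\gamma+\delta\}$. If none of $q_1,q_2,q_3$ is optimal, then $\gamma+\delta<2\gamma$ and $\gamma+\delta<\beta$. This forces $\delta\ge1$, $\gamma\ge3$ and $\beta\ge5$, contradicting (5).

*Ranked pairs.* We use the following criterion from [19]. An order is a ranked pairs order if each majority it overrules closes a cycle with respected majorities of at least the same margin. To see this, scan the respected majorities first among those of equal margin. By induction, exactly the respected ones are kept.

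If $\beta\le\min\{\gamma,\delta\}$, then $q_1$ meets the criterion. If $\gamma\le\min\{\beta,\delta\}$, then $q_2$ does. Otherwise $\delta<\min\{\beta,\gamma\}$, and (5) gives $\delta=1$ and $\beta=\gamma=3$. Then $q_1$ meets the criterion if $\alpha\ge3$, using the 4-cycle, and $q_3$ meets it if $\alpha=1$.

### 5.2 Nonexistence

In each remaining case, one row of this table applies. It satisfies $k\le n$ and $h_0\le h$, and both $n-k$ and $h-h_0$ are even.

| Case | $k$ | $(w_1,\dots,w_k)$ | $h_0=\sum w_j$ | $\mu$ |
|---|---|---|---|---|
| $n\ge3$ odd | 3 | $(1,2,2)$ | 5 | 1 |
| $n=4$, $h\ge11$ | 4 | $(2,3,1,3)$ | 9 | 3 |
| $n\ge6$ even | 6 | $(1,2,1,0,1,2)$ | 7 | 3 |

**The profile.** On $K=\{1,\dots,k\}$, take $w_j$ copies of the order $j,j+1,\dots,k,1,\dots,j-1$. Add $(h-h_0)/2$ copies each of $1,2,\dots,k$ and of its reverse. Put half of the other alternatives above $K$ and half below, in the same positions on all ballots. Call this profile $p$. No cycle of majorities meets $N\setminus K$.

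For $i<j$ in $K$ we have $m(i,j)=h_0-2(w_{i+1}+\dots+w_j)$. So the majorities in $K$ consist of the cycle $C:1\to2\to\dots\to k\to1$ and the chords listed below.

| $k$ | Margins along $C$ | Chords, with margins |
|---|---|---|
| 3 | $1,1,3$ | none |
| 4 | $3,7,3,5$ | $1\to3,\ 2\to4$ (margin 1) |
| 6 | $3,5,7,5,3,5$ | $2\to4,\ 3\to5$ (margin 5); $2\to5$ (margin 3); $1\to3,\ 1\to4,\ 3\to6,\ 4\to6,\ 5\to1,\ 6\to2$ (margin 1) |

Let $e$ be the arc $1\to2$ and $e^*$ the arc $k-1\to k$. Both have margin $\mu$, and all other arcs of $C$ have larger margin. Moreover,
$$\text{every cycle of majorities of margin at least $\mu$ contains both $e$ and $e^*$.}\tag{6}$$
Indeed, among such arcs in $K$, the only one from a larger to a smaller number is $k\to1$, the only one leaving $1$ is $e$, and the only one entering $k$ is $e^*$.

Let $\psi(i)=k+1-i$ on $K$. Outside $K$, let $\psi$ exchange the $j$th alternative from the top with the $j$th from the bottom. Since $w_j=w_{k+2-j}$ for $2\le j\le k$, the map $(\psi,-)$ preserves the multiset of ballots.

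Now let $F$ be resolute and $G$-symmetric, and put $q=F(p)$. Then $(\psi,-)q=q$. So $q$ overrules a majority $x\to y$ if and only if it overrules its *mirror* $\psi y\to\psi x$. The arcs $e$ and $e^*$ are mirrors of each other. Also, $q$ overrules at least one arc of $C$.

**$q$ is not a ranked pairs order.** By (6), ranked pairs keeps every majority of margin greater than $\mu$, and whichever of $e,e^*$ it scans first. It must then overrule the other. But $q$ overrules both or neither.

**$q$ is not a Kemeny order.** The ballot that orders $K$ as $2,3,\dots,k,1$ has cost $1$, $4$ or $6$ for $k=3$, $4$ or $6$ respectively. The arcs of $C$ alone show that $q$ has cost at least $2$ when $k=3$, and at least $5$ when $k=4$. When $k=6$, its cost is at least $7$:

- If $q$ overrules $3\to4$, this costs $7$.
- If it overrules $2\to3$ and its mirror $4\to5$, this costs $10$.
- If it overrules $e$ and $e^*$, this costs $6$. It also overrules an arc of $1\to3\to6\to1$, which adds at least $1$.
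- If it overrules $6\to1$, this costs $5$. It also overrules an arc of $1\to2\to5\to1$. Either that arc has margin $3$, or it is $5\to1$ and its mirror $6\to2$ is overruled too. This adds at least $2$.

**$F$ is not both a minimal majority rule and update monotone.** Suppose $F$ obeys the minimal majority principle. By (6), the majorities of margin greater than $\mu$ contain no cycle, so $q$ respects them. Hence $q$ overrules both $e$ and $e^*$.

In one ballot that orders $K$ as $1,2,\dots,k$, swap $1$ and $2$, and call the new profile $p'$. The swap agrees with $q$ and lowers $m(1,2)$ by $2$. At $p'$ the majorities of margin at least $\mu$ contain no cycle. For $k=4,6$ this follows from (6). For $k=3$ they order $K$ as $2,3,1$. So $F(p')$ respects $e^*$, and $F(p')\ne F(p)$. ∎

We leave open whether a resolute $G$-symmetric minimal majority rule can be update monotone when $(h,n)$ is $(5,4)$ or $(7,4)$.
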